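\documentclass[12pt,paper=a4,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{\Large Sticky reflected distorted Brownian motion under sharp assumptions, in finite and infinite volume}
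\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the equation of sticky reflected distorted Brownian motion in $[0,\infty)^n$ has a reversible solution if and only if the density lies in a local $W^{1,1}$-space adapted to the faces of the orthant. This condition alone yields solutions for quasi every starting point and an ergodic theorem. For a locally square integrable drift we describe the starting points explicitly and prove uniqueness of solutions of finite energy. The exponent two is optimal. We then construct the dynamical wetting model on the whole lattice $\Z^d$. For the potentials considered by Deuschel and Funaki, a solution starting from $\xi$ exists if and only if $\xi(x)^{1/|x|}=o(|x|)$, and it is unique among all weak solutions. Non-convex potentials and potentials of polynomial growth are treated as well.
\end{abstract}

\section{Introduction}

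Brownian motion on the half-line with sticky reflection at $0$ solves a stochastic differential equation which, by Engelbert and Peskir \cite{EP14}, has a unique weak solution and no strong one. We are concerned with the system
\begin{equation}\label{sde}
dX^i_t=\one_{(0,\infty)}(X^i_t)\big(\sqrt2\,dB^i_t+b_i(X_t)\,dt\big)+\frac1\beta\,\one_{\{0\}}(X^i_t)\,dt,\qquad i\in I:=\{1,\dots,n\},
\end{equation}
in $E:=[0,\infty)^n$, where $\beta>0$ and the $B^i$ are independent Brownian motions. For $b=\nabla\ln\varrho$ a weak solution is called a sticky reflected distorted Brownian motion.

Bounded Lipschitz drifts are covered by Graham \cite{Gra88}. Fattler, Grothaus and Vo\ss hall \cite{FGV16} solved \eqref{sde} for quasi every starting point. They assume that $\varrho\in C^1(E)$ is almost everywhere positive and that $\sqrt\varrho\in H^{1,2}$ on every face of $E$. For ergodicity they also require that $\{\varrho>0\}$ has finitely many components, all convex, and that the $r$-neighbourhood of $\{\varrho=0\}$ has mass $O(r^2)$. The strongest later result known to us is due to Grothaus and Vo\ss hall \cite{GV18}. If $\varrho$ is in addition bounded and strictly positive, and the Girsanov densities satisfy a uniform integrability condition, they obtain an ergodic strong Feller solution for every starting point. Uniqueness is shown there under a further condition.

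The interest in \eqref{sde} comes from the dynamical wetting model of Deuschel and Funaki \cite[Sect.~15]{Fu05}. It describes the heights $\phi_t(x)\ge0$ of an interface above the sites $x\in\Lambda\subset\Z^d$ by
\begin{equation}\label{wet}
d\phi_t(x)=\one_{\{\phi_t(x)>0\}}\Big(\sqrt2\,dB_t(x)+\sum_{y\sim x}V'\big(\phi_t(y)-\phi_t(x)\big)dt\Big)+\frac1\beta\,\one_{\{\phi_t(x)=0\}}\,dt,
\end{equation}
where $y\sim x$ means that $y$ is a neighbour of $x$, and $V$ is even with $0<c_-\le V''\le c_+$. In \cite{Fu05,FGV16,GV18} the set $\Lambda$ is finite. Without the wall, the case $\Lambda=\Z^d$ follows from the theory of strong solutions \cite{FS97}. That theory does not apply to \eqref{wet}, and Girsanov's theorem cannot remove the drift from infinitely many coordinates. We know of no earlier existence or uniqueness result for \eqref{wet} on $\Z^d$.

In finite dimensions we use the Dirichlet form of \cite{FGV16} and, as in \cite{GV18}, a change of measure. The role of square integrable logarithmic derivatives goes back to Meyer and Zheng \cite{MZ85}, see also \cite{Fit97}, and the semimartingale criterion is Fukushima's \cite{FOT11}. In infinite volume we adapt the entropy hierarchy of Lacker \cite{Lac23}, and its solution by a growth process due to Lacker, Yeung and Zhou \cite{LYZ24}. Both were developed for propagation of chaos. We combine them with a truncation and with a bound on the drift lost at the wall which is uniform in the initial configuration. The resulting growth condition is an analogue of Widder's theorem on positive temperatures \cite{Wid44}. For existence results on non-sticky lattice systems with irregular drift see \cite{DR17}.

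Section \ref{s2} contains the analytic preparations, and Section \ref{s3} the existence theorem. Uniqueness is the subject of Section \ref{s4}, and ergodicity that of Section \ref{s5}. Sections \ref{s6} and \ref{s7} treat the wetting model in finite and infinite volume. Our main results are the following.
\begin{enumerate}[(i)]
\item For $b\in L^1_\loc(\mu)$, equation \eqref{sde} has a $\mu$-reversible solution if and only if $\mu$ has a density $\varrho$ of class $W^{1,1}_\loc$ with logarithmic derivative $b$ (Theorem \ref{exist}). No further assumption is needed for solvability from quasi every point or for the ergodic theorem (Theorem \ref{ergodic}).
\item For $b\in L^2_\loc(\mu)$ there is a unique solution of finite energy from each point of an explicit set with exceptional complement (Theorem \ref{unique}). For the densities of \cite{FGV16}, and hence those of \cite{GV18}, we obtain the strong Feller property and uniqueness among all solutions on the whole set $\{\varrho>0\}$ (Corollary \ref{C1}). Neither the exponent $2$ nor the set $\{\varrho>0\}$ can be improved (Remark \ref{sharp}).
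\item In finite volume, \eqref{wet} is well posed and ergodic from every configuration for confining potentials with $V'\in L^2_\loc$ (Theorem \ref{finite}).
\item On $\Z^d$, for the potentials of \cite{Fu05}, equation \eqref{wet} has a solution if and only if $\phi_0(x)^{1/|x|}=o(|x|)$, and then exactly one. For wider classes of potentials we prove existence and uniqueness of tempered solutions (Theorem \ref{infinite}). A tempered Gibbs measure is ergodic in time exactly when it is tail trivial (Theorem \ref{gibbs}).
\end{enumerate}
We do not settle uniqueness for potentials with $V'\in L^1_\loc\setminus L^2_\loc$, nor the optimal growth of the initial data for potentials that are not of quadratic order.

\section{Functional analytic preparations}\label{s2}

Let $\nu:=ds+\beta\delta_0$ on $[0,\infty)$ and $m:=\nu^{\otimes n}$. The faces of $E$ are the sets
\[
E_+(B):=\{x\in E\,|\,x_i>0\text{ exactly for }i\in B\},\qquad B\subset I.
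\]
Put $\sigma_i(x):=\one_{\{x_i>0\}}$, and let $x^{i,s}$ be $x$ with its $i$-th coordinate replaced by $s$. Local integrability means integrability on bounded subsets of $E$. Let $\D$ consist of the restrictions to $E$ of the functions in $C_c^\infty(\R^n)$, and write $D_if:=\sigma_i\partial_if$.

The drift $b:E\to\R^n$ is Borel. Only $\sigma_ib_i$ enters \eqref{sde}, so in Sections \ref{s2}--\ref{s5} we assume $b_i=0$ on $\{x_i=0\}$. The total drift is $\hat b_i:=b_i+\beta^{-1}(1-\sigma_i)$.

\subsection{Integration by parts}

\begin{definition}
A function $\varrho\in L^1_\loc(m)$ belongs to $W^{1,1}_\loc(m)$ if for each $i$ there is $D_i\varrho\in L^1_\loc(m)$, vanishing on $\{x_i=0\}$, such that
\begin{equation}\label{acl}
\varrho(x)=\varrho(x^{i,0})+\int_0^{x_i}D_i\varrho(x^{i,s})\,ds\qquad\text{for $m$-a.e. }x.
\end{equation}
\end{definition}

In other words, $\varrho$ is of class $W^{1,1}$ on the bounded parts of each face, and its traces agree with its values on the adjacent lower faces.

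\begin{condition}\label{c1}
$\mu=\varrho\,m$ is a probability measure, $\varrho\in W^{1,1}_\loc(m)$, and $b_i\varrho=D_i\varrho$ $m$-a.e.\ for all $i$.
\end{condition}

For $0\le\varrho\in W^{1,1}_\loc(m)$ such a $b$ always exists, because $D_i\varrho=0$ a.e.\ on $\{\varrho=0\}$. The density may be discontinuous and unbounded, and it may vanish on sets of positive measure.

\begin{lemma}\label{ibplem}
Let $\mu$ be a probability measure on $E$ and $b\in L^1_\loc(\mu)$. Condition \ref{c1} holds if and only if
\begin{equation}\label{ibp}
\int_E\big(D_ig+\hat b_i\,g\big)\,d\mu=0\qquad\text{for all }g\in\D,\ i\in I.
\end{equation}
\end{lemma}

\begin{proof}
Under Condition \ref{c1} integrate by parts in $x_i$. The boundary term cancels the integral over $\{x_i=0\}$, which gives \eqref{ibp}.

Conversely, for $h\in\D$ insert $g(x)=-\int_{x_i}^\infty h(x^{i,s})\,ds$ into \eqref{ibp}. This gives
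\begin{equation}\label{ibp2}
\int_E\sigma_ih\,d\mu=\int_E\int_{x_i}^\infty h(x^{i,s})\,ds\;\hat b_i(x)\,d\mu(x).
\end{equation}
Hence $\mu$ is absolutely continuous with respect to the product of $\nu(dx_i)$ and the marginal of the other coordinates. Projecting onto the first $i$ coordinates and using induction on $i$, we get $\mu=\varrho\,m$ for some $\varrho$. By Fubini's theorem \eqref{ibp2} is now \eqref{acl} with $D_i\varrho=b_i\varrho$.
\end{proof}

\subsection{The Dirichlet form}

For $f,g\in\D$ set
\[
\E(f,g):=\sum_{i\in I}\int_ED_if\,D_ig\,d\mu,\qquad Lf:=\sum_{i\in I}\big(\sigma_i\partial_i^2f+\hat b_i\,\partial_if\big).
\]

\begin{proposition}\label{form}
Under Condition \ref{c1} the form $(\E,\D)$ is closable on $L^2(\operatorname{supp}\mu;\mu)$. Its closure is a regular, strongly local, conservative Dirichlet form with the following properties.
\begin{enumerate}[(i)]
\item $\E(f,u)=-\int u\,Lf\,d\mu$ for $f\in\D$ and bounded $u\in D(\E)$.
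\item If $u\in D(\E)$ is bounded and $\E(u,u)=0$, then \eqref{ibp} holds with $u\mu$ in place of $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\mu\ll m$, $D_if$ vanishes $\mu$-a.e.\ on each level set of $f$. So the form is well defined on $\mu$-classes and strongly local.

Let $f_k\to0$ and $D_if_k\to h_i$ in $L^2(\mu)$. Take a smooth bounded $\theta$ with bounded derivative and $\theta(s)=s$ near $0$. Then $\theta(f_k)\to0$ boundedly in measure, and $D_i\theta(f_k)\to h_i$ in $L^2(\mu)$. Applying \eqref{ibp} to $g\,\theta(f_k)$ gives $\int gh_i\,d\mu=0$ for all $g\in\D$. Thus $h_i=0$, and the form is closable.

The Markov property and regularity follow from the chain rule and the choice of $\D$. Since $\mu$ is finite, cutoff functions show that $1\in D(\E)$ and $\E(1,1)=0$.

By a similar truncation, a bounded $u\in D(\E)$ is the limit in $D(\E)$ of a uniformly bounded sequence $u_k\in\D$. Apply \eqref{ibp} to $u_k\partial_if$ for (i), and to $u_kg$ for (ii), and let $k\to\infty$.
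\end{proof}

\section{The associated diffusion process}\label{s3}

Let $X$ be the coordinate process on $C([0,\infty),E)$, with filtration $(\F_t)$, and put
\[
M^i_t:=X^i_t-X^i_0-\frac1\beta\int_0^t(1-\sigma_i(X_s))\,ds,\qquad N^i_t:=M^i_t-\int_0^t\sigma_ib_i\,ds.
\]

\begin{definition}\label{defsol}
A \emph{solution} of \eqref{sde} is a probability measure under which $\int_0^t|\sigma_ib_i|\,ds<\infty$ a.s.\ for all $i$ and $t$, and the $N^i$ are local martingales with $\langle N^i,N^j\rangle_t=2\delta_{ij}\int_0^t\sigma_i(X_s)\,ds$. It is \emph{reversible} if $(X_0,X_t)$ and $(X_t,X_0)$ have the same law for each $t$.
\end{definition}

These measures are exactly the laws of weak solutions: on an enlarged space take $dB^i=dN^i/\sqrt2+(1-\sigma_i)\,d\tilde B^i$ with independent Brownian motions $\tilde B^i$. We use the same definition for progressively measurable drifts and for countably many coordinates. By the Burkholder--Davis--Gundy inequality,
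\begin{equation}\label{bdg}
\mathbb E\sup_{t\le T}|N^i_t|^p\le C(p,T)
\end{equation}
for every solution. In particular, the martingale identities of Definition \ref{defsol} pass to limits in total variation.

Under Condition \ref{c1} let $(\mathbf P_x)$ be the conservative diffusion associated with $\E$ \cite[Theo.~7.2.2]{FOT11}, and let $(T_t)$ be its semigroup on $L^2(\mu)$. Points outside $\operatorname{supp}\mu$ count as exceptional. We use two facts from \cite[Sect.~5.1 and Theo.~5.2.2, 5.2.3, 5.4.2]{FOT11}. For $h\in L^1(\mu)$ and q.e.\ $x$,
\begin{equation}\label{af}
\int_0^t|h(X_s)|\,ds<\infty\quad\text{for all $t$},\qquad\mathbf P_x\text{-a.s.}
\end{equation}
If moreover $f\in\D$ and $\E(f,u)=-\int uh\,d\mu$ for all bounded $u\in D(\E)$, then $f(X_t)-f(X_0)-\int_0^th(X_s)\,ds$ is a $\mathbf P_x$-martingale for q.e.\ $x$. Its bracket is the additive functional of the energy measure of $f$, which here is $2\sum_i(D_if)^2\mu$.

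\begin{theorem}\label{exist}
Let $\mu$ be a probability measure on $E$ and $b\in L^1_\loc(\mu)$. Equation \eqref{sde} has a reversible solution with initial law $\mu$ if and only if Condition \ref{c1} holds. In that case $\mathbf P_x$ is a solution for quasi every $x$.
\end{theorem}

\begin{proof}
Assume Condition \ref{c1}. By Proposition \ref{form}(i), the facts just quoted apply with $h=Lf$. Use them for countably many $f\in\D$ that agree with $x_i$ on larger and larger cubes. Polarization and localization show that $\mathbf P_x$ is a solution for q.e.\ $x$. Hence $\mathbf P_\mu$ is a reversible solution.

Conversely, take a reversible solution with initial law $\mu$, and let $f,g\in\D$. Each $X_t$ has law $\mu$, and It\^o's formula gives $\int Lf\,d\mu=0$ and
\[
\frac1t\,\mathbb E\big[g(X_0)(f(X_t)-f(X_0))\big]=\frac1t\int_0^t\mathbb E\big[g(X_0)Lf(X_s)\big]\,ds\longrightarrow\int g\,Lf\,d\mu\qquad(t\downarrow0).
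\]
The convergence holds because the variables $Lf(X_s)$ are uniformly integrable and $g(X_s)\to g(X_0)$ boundedly. The left side is symmetric in $f$ and $g$. Together with $\int L(fg)\,d\mu=0$ this yields $\int g\,Lf\,d\mu=-\sum_i\int D_if\,D_ig\,d\mu$. Choosing $f=x_i$ near $\operatorname{supp}g$ gives \eqref{ibp}, and Lemma \ref{ibplem} applies.
\end{proof}

\section{Analysis of the process by changes of measure}\label{s4}

Let $P_x$, with expectation $E_x$, be the law of $n$ independent sticky Brownian motions starting from $x$. It solves \eqref{sde} with $b=0$. In one dimension the resolvent density with respect to $\nu$ is that of the killed motion plus $e^{-\sqrt\lambda(x+y)}/(\sqrt\lambda+\beta\lambda)$, cf.\ \cite[Sect.~6.1]{Kni81}. With $\gamma_t(z):=(4\pi t)^{-1/2}e^{-z^2/4t}$, the transition density with respect to $\nu$ is therefore
\begin{equation}\label{kernel}
k_t(x,y)=\gamma_t(x-y)-\gamma_t(x+y)+\frac2\beta\int_0^\infty e^{-s/\beta}\gamma_t(x+y+s)\,ds\le2\gamma_t(x-y).
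\end{equation}

\begin{lemma}\label{free}
For $b=0$, $P_x$ is the only solution starting from $x$.
\end{lemma}

\begin{proof}
Take any solution and let $C^i_t:=\int_0^t\sigma_i(X_s)\,ds$. If $C^i_\infty$ were finite, $N^i$ would converge and $X^i_t=x_i+N^i_t+(t-C^i_t)/\beta$ would tend to infinity, which forces $C^i_\infty=\infty$. So $C^i_\infty=\infty$ a.s. By Knight's theorem \cite[Theo.~V.1.9]{RY99}, $N^i_t=\sqrt2\,W^i(C^i_t)$ with independent Brownian motions $W^i$. Skorokhod's lemma gives
\[
t=C^i_t+\beta\sup_{u\le C^i_t}\big(x_i+\sqrt2\,W^i(u)\big)^-.
\]
This determines $C^i$, and hence $X^i$, as a measurable function of $W^i$.
\end{proof}

For a progressively measurable drift let $J_t:=\int_0^t\sum_i\sigma_ib_i^2\,ds$. A solution has \emph{finite energy} if $J_t<\infty$ a.s.\ for all $t$. Under $P_x$ put
\[
Z_t:=\exp\Big(\frac12\sum_i\int_0^tb_i\,dM^i-\frac14J_t\Big)\quad\text{on }\{J_t<\infty\},\qquad Z_t:=0\quad\text{elsewhere}.
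\]
The next lemma is classical for non-degenerate diffusions \cite[Chap.~7]{LS01}.

\begin{lemma}\label{girsanov}
Always $E_xZ_t\le1$. A solution of finite energy starting from $x$ exists if and only if $E_xZ_t=1$ for all $t$. It is then unique and equals $Z_tP_x$ on $\F_t$.
\end{lemma}

\begin{proof}
The drift $b\,\one_{\{J<k\}}$ has energy at most $k$ on every path. By Novikov's criterion, Girsanov's theorem and Lemma \ref{free}, it has exactly one solution $Q^k$ starting from $x$, and $Q^k=Z_tP_x$ on $\F_t\cap\{J_t<k\}$. Thus $E_xZ_t=\lim_kQ^k(J_t<k)\le1$. If equality holds for all $t$, then $Q^k\to Z_tP_x$ in total variation on $\F_t$. By \eqref{bdg} the limit is a solution of finite energy.

Conversely, let $Q$ be a solution of finite energy. Follow $Q$ until the continuous process $J$ reaches $k$, and then continue without drift. The resulting law is $Q^k$. Hence $Q=Z_tP_x$ on $\F_t\cap\{J_t<k\}$, and we let $k\to\infty$.
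\end{proof}

\begin{condition}\label{c2}
Condition \ref{c1} holds and $b\in L^2_\loc(\mu)$.
\end{condition}

Put $w:=|b|^2$ on $\{\varrho>0\}$ and $w:=\infty$ on $\{\varrho=0\}$, and define
\[
G:=\Big\{x\in E\,\Big|\,P_x\Big(\int_0^tw(X_s)\,ds<\infty\text{ for some }t>0\Big)=1\Big\}.
\]
Membership in $G$ involves only the driftless process and the coefficients near $x$.

\begin{theorem}\label{unique}
Suppose that Condition \ref{c2} holds.
\begin{enumerate}[(i)]
\item A solution starting from $x$ with $\int_0^tw(X_s)\,ds<\infty$ a.s.\ for all $t$ exists if and only if $x\in G$. It is then the only solution of finite energy starting from $x$, and we denote it by $Q_x$.
\item Quasi every $x$ lies in $G$ and satisfies $Q_x=\mathbf P_x$. The family $(Q_x)_{x\in G}$ is Markov, and its transition kernels satisfy $p_t(x,\cdot)\ll\mu$ for all $x\in G$ and $t>0$.
\item $\mathbf P_\mu$ is the only solution under which every $X_t$ has law $\mu$.
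\end{enumerate}
\end{theorem}

\begin{proof}
Let $\widehat Z_t:=Z_t\one_{\{\int_0^tw(X_s)ds<\infty\}}$ and $h_t(x):=E_x\widehat Z_t$. Let $G'$ be the set of points from which a solution as in (i) starts. By Lemma \ref{girsanov}, $x\in G'$ if and only if $h_t(x)=1$ for all $t$. Since $w\in L^1_\loc(\mu)$, Theorem \ref{exist} and \eqref{af} show that q.e.\ $x$ lies in $G'$, with solution $\mathbf P_x$. For $x\in G'$ the event in the definition of $G$ has positive $P_x$-probability. So $G'\subset G$ by Blumenthal's law.

Now let $x\in G$. The functional $\widehat Z$ is multiplicative, so
\[
h_{s+t}(x)=E_x\big[\widehat Z_s\,h_t(X_s)\big].
\]
On $\{\widehat Z_s>0\}$ the path has spent no time in $\{\varrho=0\}$ before $s$. By Fubini's theorem, $P_x(\widehat Z_s>0,\ \varrho(X_s)=0)=0$ for a.e.\ $s$. Moreover, the law of $X_s$ under $P_x$ is absolutely continuous with respect to $m$, and $h_t=1$ $m$-a.e.\ on $\{\varrho>0\}$. Therefore $h_T(x)=h_s(x)$ for a.e.\ $s<T$. Since $x\in G$, we have $\widehat Z_s\to1$ $P_x$-a.s.\ as $s\downarrow0$, and Fatou's lemma gives $h_T(x)=1$. This proves (i) and the first claim of (ii).

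Under $Q_x$, the conditional law of $X_{s+\cdot}$ given $\F_s$ is a solution as in (i). So $X_s\in G$ a.s., and this law is $Q_{X_s}$. For a.e.\ $s$ we have just seen that $p_s(x,\cdot)\ll\mu$. Since $\mu$ is invariant, this extends to all later times.

For (iii), a solution with marginals $\mu$ has finite energy, because $|b|^2\in L^1_\loc(\mu)$ and the paths are continuous. Condition on $X_0$ and apply (i) and (ii).
\end{proof}

Call $x$ \emph{regular} if it has a neighbourhood $O$ such that $\int_0^tw(X_s)\,ds\to0$ in $P_y$-probability as $t\downarrow0$, uniformly in $y\in O$. In that case $O\subset G$.

\begin{proposition}\label{regular}
Suppose that Condition \ref{c2} holds.
\begin{enumerate}[(i)]
\item For $t>0$ the map $y\mapsto p_t(y,\cdot)$ is continuous in total variation at each regular point.
\item A point is regular if, in a neighbourhood of it, $\varrho>0$ $m$-a.e.\ and $b$ is $p_B$-integrable on each face $E_+(B)$ for some $p_B\ge2$ with $p_B>\#B$.
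\end{enumerate}
\end{proposition}

\begin{proof}
(i) As $s\downarrow0$, $Z_s\to1$ in $P_y$-probability, uniformly in $y\in O$. Since $E_yZ_s=1$, the total variation distance of $Q_y$ and $P_y$ on $\F_s$ tends to $0$ uniformly in $y\in O$. The driftless kernel at time $s$ is continuous in total variation, by \eqref{kernel} and Scheff\'e's lemma. In the inequality $\|p_t(x,\cdot)-p_t(y,\cdot)\|\le\|p_s(x,\cdot)-p_s(y,\cdot)\|$, valid for $s<t$, let $y\to x$ and then $s\downarrow0$.

(ii) Let $O'$ be the given neighbourhood. By \eqref{kernel} and H\"older's inequality, $E_y(w\one_{O'})(X_s)\le C\sum_Bs^{-\#B/p_B}$, which is integrable at $0$. The probability of leaving $O'$ before time $t$ tends to $0$ with $t$, uniformly for $y$ near the point.
\end{proof}

\begin{corollary}\label{C1}
Suppose that Condition \ref{c2} holds, $\varrho\in C^1(E)$, and $b_i=D_i\varrho/\varrho$ on $\{\varrho>0\}$. Then every $x$ with $\varrho(x)>0$ is regular, the process never hits $\{\varrho=0\}$ under $Q_x$, and $Q_x$ is the only solution starting from $x$.
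\end{corollary}

\begin{proof}
Regularity follows from Proposition \ref{regular}(ii). Let $\chi\in\D$, and let $\theta$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $u_\epsilon:=\chi\,\theta(\varrho/\epsilon)\in C^1_c(E)\subset D(\E)$, and
\[
|u_\epsilon|+|D_iu_\epsilon|\le C(1+|b|)\,\one_{\{\varrho\le2\epsilon\}\cap\operatorname{supp}\chi}\longrightarrow0\quad\text{in }L^2(\mu).
\]
So $\{\varrho=0\}$ has capacity zero and is not hit under $\mathbf P_\mu$. Since $p_s(x,\cdot)\ll\mu$ for all $s>0$, it is not hit under $Q_x$.

Let $\tau_k$ be the exit time of $\{y\,|\,\varrho(y)>1/k,\ |y|<k\}$. Any solution, continued without drift after $\tau_k$, solves an equation with bounded drift. By Lemma \ref{girsanov} it agrees with $Q_x$ up to $\tau_k$. Finally, $\tau_k\uparrow\infty$ $Q_x$-a.s.
\end{proof}

\begin{remark}\label{sharp}
The following examples are for $n=1$. For larger $n$ add independent coordinates.
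\begin{enumerate}[(i)]
\item Theorem \ref{unique}(iii) fails if the exponent $2$ in Condition \ref{c2} is replaced by any $p\in[1,2)$. Take $\varrho(x)=c\,|x-1|^\alpha e^{-x}$ with $p-1<\alpha<1$, so that $b\in L^p(\mu)$. The restrictions of $\mu$ to $[0,1]$ and to $[1,\infty)$, normalized, satisfy Condition \ref{c1} with the same $b$. Mixing their diffusions gives a $\mu$-reversible solution that never crosses $1$. On the other hand, $\int_0^R|f'|\,dx\le C_R\,\E(f,f)^{1/2}$ because $1/\varrho$ is locally integrable. So $\E$ is irreducible, and $\mathbf P_\mu$ is a different solution.
\item Corollary \ref{C1} does not extend to the zeros of $\varrho$. If $\varrho(x)=(x-1)^2$ near $1$, a solution can leave $1$ as $1+\sqrt2R$ or as $1-\sqrt2R$, where $R$ is a three-dimensional Bessel process.
\end{enumerate}
\end{remark}

\section{Ergodicity and time spent on the boundary}\label{s5}

A Borel set $A$ is \emph{invariant} if $T_t\one_A=\one_A$ for all $t$. Equivalently, $\one_A\in D(\E)$ and $\E(\one_A,\one_A)=0$.

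\begin{theorem}\label{ergodic}
Suppose that Condition \ref{c1} holds.
\begin{enumerate}[(i)]
\item There are countably many disjoint invariant sets $A_j$ of positive measure which cover $E$ up to an exceptional set and have the following property. For $f\in L^1(\mu)$ and q.e.\ $x\in A_j$,
\begin{equation}\label{avg}
\lim_{t\to\infty}\frac1t\int_0^tf(X_s)\,ds=\frac1{\mu(A_j)}\int_{A_j}f\,d\mu\qquad\mathbf P_x\text{-a.s.}
\end{equation}
\item If $\varrho$ is continuous, each connected component of $\{\varrho>0\}$ lies in one $A_j$, up to a null set.
\item Under Condition \ref{c2}, for every $x\in G$ there is an index $j$ such that $p_t(x,\cdot)\to\mu(\cdot\,|A_j)$ in total variation, and \eqref{avg} holds $Q_x$-a.s.\ for bounded $f$. It holds for all $f\in L^1(\mu)$ if the time integral starts at a positive time.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We claim that the invariant $\sigma$-algebra $\mathcal I$ is purely atomic. For $A\in\mathcal I$, Proposition \ref{form}(ii) and Lemma \ref{ibplem} give
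\begin{equation}\label{invsob}
\one_A\varrho\in W^{1,1}_\loc(m),\qquad D_i(\one_A\varrho)=\one_AD_i\varrho.
\end{equation}
So the functions $\one_A\varrho$, $A\in\mathcal I$, are bounded in $W^{1,1}$ on the bounded parts of each face. By Rellich's theorem, $\{\one_A\,|\,A\in\mathcal I\}$ is relatively compact in $L^1(\mu)$. A non-atomic part of mass $a>0$ would contain, by repeated halving, infinitely many invariant sets at mutual distance $a/2$ in $L^1(\mu)$. This proves the claim. Let the $A_j$ be the atoms. Birkhoff's theorem gives \eqref{avg} for all $x\in A_j$ outside a $\mu$-null set.

For Borel $A$ the function $x\mapsto\mathbf P_x(X_1\in A)$ is a quasi continuous version of $T_1\one_A$, and a quasi continuous function that vanishes a.e.\ vanishes q.e.\ \cite[Theo.~4.2.3, Lemma 2.1.4]{FOT11}. So, for q.e.\ $x$, the variable $X_1$ avoids any given null set and lies a.s.\ in a single $A_j$. Replace $A_j$ by $\{x\,|\,\mathbf P_x(X_1\in A_j)=1\}$. The Markov property at time $1$ and \eqref{af} now give (i).

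(ii) Let $A\in\mathcal I$. By \eqref{invsob}, on almost every line parallel to an axis the quotient $(\one_A\varrho)/\varrho$ has an absolutely continuous version with derivative zero wherever $\varrho>0$. Hence $\one_A$ is $m$-a.e.\ constant on every relatively open box in $\{\varrho>0\}$, and so on every component.

(iii) Since $p_s(x,\cdot)\ll\mu$ for all $s>0$, the event $\{X_1\in A_j\}$ coincides $Q_x$-a.s.\ with the event that $X_{1/k}\in A_j$ for all large $k$. By Blumenthal's law for $P_x$ and Lemma \ref{girsanov}, it has probability $0$ or $1$. So there is a $j$ such that, for all $s>0$, $p_s(x,\cdot)=g_s\mu$ with $g_s$ vanishing outside $A_j$. The Markov property at time $s$ gives \eqref{avg}. Finally, $g_{1+t}=T_tg_1\to\one_{A_j}/\mu(A_j)$ in $L^1(\mu)$, by the spectral theorem and the density of $L^2(\mu)$ in $L^1(\mu)$.
\end{proof}

\begin{corollary}
In the situation of Corollary \ref{C1} let $\varrho(x)>0$, and let $O$ be the component of $\{\varrho>0\}$ containing $x$. Then, $Q_x$-a.s., the asymptotic fraction of time spent in a Borel set $\Gamma\subset\partial E$ is $\mu(\Gamma\cap O)/\mu(O)$. For $\Gamma=\partial E$ it is positive exactly when $O$ meets $\partial E$.
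\end{corollary}

\begin{proof}
The process does not leave $O$, so $O$ is invariant. By Theorem \ref{ergodic}(ii) it is an atom. Apply Theorem \ref{ergodic}(iii).
\end{proof}

\section{Application to the dynamical wetting model in finite volume}\label{s6}

\begin{condition}\label{cV}
$V:\R\to\R$ is even, bounded below and locally absolutely continuous, $V'\in L^2_\loc(\R)$, and $\int_\R e^{-V}dr<\infty$.
\end{condition}

We fix an odd Borel version of $V'$. For configurations $\phi\in[0,\infty)^{\Z^d}$ write
\[
b_x(\phi):=\sum_{y\sim x}V'\big(\phi(y)-\phi(x)\big),\qquad\sigma_x(\phi):=\one_{\{\phi(x)>0\}}.
\]
The \emph{system $(\Lambda,\xi)$} consists of \eqref{wet} for $x\in\Lambda$, the initial condition $\phi_0=\xi$, and the requirement $\phi_t=\xi$ outside $\Lambda$. We write $N_t(x)$ for the martingale part of $\phi_t(x)$. For finite $\Lambda$ let $\mu_{\Lambda,\xi}$ be the probability measure proportional to $e^{-H}\nu^{\otimes\Lambda}$. Here $H(\phi)$ is the sum of $V(\phi(x)-\phi(y))$ over the edges meeting $\Lambda$, with $\phi=\xi$ outside $\Lambda$. The model of \cite{FGV16} corresponds to $\xi=0$ outside a cube $\Lambda$.

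\begin{theorem}\label{finite}
Suppose that Condition \ref{cV} holds and that $\Lambda$ is finite. For every $\xi$ the system $(\Lambda,\xi)$ has exactly one solution $P^{\Lambda,\xi}$. For fixed values outside $\Lambda$, these solutions form a strong Feller, $\mu_{\Lambda,\xi}$-reversible process. From every starting point the law of $\phi_t$ converges to $\mu_{\Lambda,\xi}$ in total variation, and each $x\in\Lambda$ spends the asymptotic fraction $\mu_{\Lambda,\xi}(\phi(x)=0)>0$ of the time at the wall.
\end{theorem}

\begin{proof}
Order $\Lambda$ so that each site has a neighbour which is earlier or lies outside $\Lambda$. Integrating in the reverse order shows that $e^{-H}$ is integrable, since $\int e^{-V(s-a)}\nu(ds)$ is bounded in $a$. The function $e^{-H}$ is positive, continuous, and absolutely continuous along the coordinate directions. Also $\sigma_xb_x\in L^2_\loc(m)$, as one sees by integrating first in $\phi(x)$. So Condition \ref{c2} holds.

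For $0\le f\in L^1(\R)$ and $y\sim x$, the expectation of $\sigma_xf(\phi_s(y)-\phi_s(x))$ under the driftless process is at most $Cs^{-1/2}\|f\|_1$, by \eqref{kernel}. Taking for $f$ the restriction of $(V')^2$ to a bounded interval shows that every point is regular.

Every solution has finite energy. Indeed, $Y:=\phi(y)-\phi(x)$ is a continuous semimartingale with $d\langle Y\rangle_s\ge2\sigma_x\,ds$. The occupation times formula gives
\[
\int_0^t\sigma_xV'(Y_s)^2\,ds\le\frac12\int_\R V'(a)^2\,L^a_t(Y)\,da<\infty,
\]
because the local time is c\`adl\`ag in $a$ with compact support \cite[Chap.~VI.1]{RY99}. Now apply Theorem \ref{unique}, Proposition \ref{regular}(i) and Theorem \ref{ergodic}(ii), (iii).
\end{proof}

\section{The dynamical wetting model in infinite volume}\label{s7}

Let $|x|$ be the $\ell^1$-norm on $\Z^d$, $\langle x\rangle:=1+|x|$ and $\Delta_R:=\{x\,|\,|x|\le R\}$. For a process $f$ write $f^*_T(x):=\sup_{t\le T}|f_t(x)|$.

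\begin{condition}\label{cinf}
Condition \ref{cV} holds, together with one of the following assumptions. Each comes with a class $\cS$ of configurations.
\begin{enumerate}[(A)]
\item $V'-U$ is bounded for some non-decreasing Lipschitz function $U$. Then $\cS$ consists of all $\xi\ge0$ with $\xi(x)^{1/|x|}=o(|x|)$ as $|x|\to\infty$.
\item $-C\le V'(r)\le C(1+r)^q$ for $r\ge0$, with some $q\ge1$. Then $\cS$ consists of all $\xi\ge0$ with $\xi(x)=O(\langle x\rangle^\delta)$ for some $\delta<1/(2q)$.
\end{enumerate}
\end{condition}

Case (A) contains the potentials of \cite{Fu05}, their perturbations by bounded even Lipschitz functions, and $|r|^\gamma$ for $1\le\gamma\le2$. Case (B) contains $|r|^\gamma$ for $\gamma>2$ and all non-constant even polynomials that are bounded below. A solution is \emph{tempered} if a.s.\ $\phi^*_T\in\cS$ for all $T$.

\begin{theorem}\label{infinite}
Suppose that Condition \ref{cinf} holds.
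\begin{enumerate}[(i)]
\item For every $\xi\in\cS$ the system $(\Z^d,\xi)$ has exactly one tempered solution $P^\xi$.
\item Let $\xi\in\cS$, let $\Lambda_k\uparrow\Z^d$ be finite, and let $0\le\xi_k\le\xi$ with $\xi_k=\xi$ on $\Lambda_k$. Then $P^{\Lambda_k,\xi_k}\to P^\xi$ in total variation on every finite set of sites and every bounded time interval.
\item In case (A) assume also $\liminf_{r\to\infty}V'(r)/r>0$. Then every solution on $\Z^d$ is tempered. Hence $(\Z^d,\xi)$ has a solution if and only if $\xi(x)^{1/|x|}=o(|x|)$, and this solution is unique.
\end{enumerate}
\end{theorem}

The proof rests on an entropy estimate and on a priori bounds.

\subsection{An entropy estimate}

Let $\F^A_t$ be generated by the $\phi_s(x)$ with $x\in A$ and $s\le t$. Let $\mathrm{Ent}_{A,t}(P|Q)$ be the relative entropy on $\F^A_t$.

\begin{proposition}\label{entropy}
Fix $T>0$, $p\ge2$, a configuration $\xi$ and continuous functions $c_x:[0,T]\to\R$, $x\in\Z^d$. There are probability measures $Q^R$, $R\in\mathbb N$, with the following property. Let $P$ solve a system $(\Lambda,\xi')$ with $\Lambda\supset\Delta_{R+1}$ and $\xi'=\xi$ on $\Delta_{R+1}$, and suppose that
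\begin{equation}\label{mom}
\mathbb E^P\int_0^T|b_x(\phi_t)-c_x(t)|^p\,dt\le K\qquad\text{for all }x\in\Delta_{R+1}.
\end{equation}
Then, for $r\le R$,
\[
\mathrm{Ent}_{\Delta_r,T}(P|Q^R)\le C(d,p,r,T)\,(1+K)\,R^{d+1-p/2}.
\]
\end{proposition}

\begin{proof}
Let $S:=\Delta_{R+1}$ and $\alpha^2:=R/(12dT)$. For $x\in\Delta_R$ let $\tilde b_x(t,\phi)$ be the point of $[c_x(t)-\alpha,c_x(t)+\alpha]$ closest to $b_x(\phi)$. For $|x|=R+1$ let $\tilde b_x:=c_x(t)$. This is a bounded drift involving only the sites of $S$. Let $Q=Q^R$ be the corresponding solution starting from $\xi|_S$, given by Lemma \ref{girsanov}. Put
\[
\varepsilon_x(t):=\mathbb E^P|b_x-\tilde b_x|^2(t),\qquad h_A(t):=\mathrm{Ent}_{A,t}(P|Q),\quad A\subset S.
\]

\emph{Step 1: the entropy of a marginal.} Choose progressively measurable versions of
\[
b^A_x(t):=\mathbb E^P[b_x(\phi_t)\,|\,\F^A_t],\qquad\tilde b^A_x(t):=\mathbb E^Q[\tilde b_x(t,\phi_t)\,|\,\F^A_t],\qquad x\in A,
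\]
the second one bounded everywhere. Since $\sigma_x(\phi_t)$ is $\F^A_t$-measurable and the $N(x)$ are true martingales, the $A$-marginals of $P$ and $Q$ are solutions on $[0,T]$ with drifts $b^A$ and $\tilde b^A$. Both have finite energy, and Lemma \ref{girsanov} gives their densities. The density of the marginal of $Q$ is strictly positive. Taking the $P$-expectation of the logarithm of the quotient, we get
\begin{equation}\label{hA}
h_A(t)=\frac14\sum_{x\in A}\mathbb E^P\int_0^t\sigma_x\,|b^A_x-\tilde b^A_x|^2\,ds<\infty.
\end{equation}

\emph{Step 2: the hierarchy.} Let $[x]$ consist of $x$ and its neighbours. For $x\in A\cap\Delta_R$, the variable $\tilde b_x(t,\phi_t)$ is $\F^{A\cup[x]}_t$-measurable and lies within $\alpha$ of a constant. Pinsker's inequality for the conditional laws given $\F^A_t$, and the chain rule for entropy, yield
\[
\mathbb E^P\big|\mathbb E^P[\tilde b_x|\F^A_t]-\mathbb E^Q[\tilde b_x|\F^A_t]\big|^2\le2\alpha^2\big(h_{A\cup[x]}(t)-h_A(t)\big).
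\]
For $|x|=R+1$ the left side vanishes. With \eqref{hA} and Jensen's inequality it follows that, for a.e.\ $t$,
\[
h_A'(t)\le\frac12\sum_{x\in A}\varepsilon_x(t)+\big(\mathcal Gh(t)\big)(A),\qquad\mathcal Gf(A):=\alpha^2\sum_{x\in A\cap\Delta_R}\big(f(A\cup[x])-f(A)\big).
\]

\emph{Step 3: solving the hierarchy.} As in \cite{LYZ24}, $\mathcal G$ generates an increasing Markov chain $(\mathcal A_t)$ on the subsets of $S$. Start it from $\Delta_r$. The matrices $e^{t\mathcal G}$ have non-negative entries and $h(0)=0$. So integrating the derivative of $e^{(T-t)\mathcal G}h(t)$ gives
\begin{equation}\label{fk}
h_{\Delta_r}(T)\le\frac12\sum_{x\in S}\mathbb P(x\in\mathcal A_T)\int_0^T\varepsilon_x(t)\,dt.
\end{equation}
For $x\in\Delta_R$, \eqref{mom} bounds the integral by $K\alpha^{2-p}$. For $|x|=R+1$ the integral is at most $T+K$. The function $f(A):=\sum_{x\in A}e^{|x|}$ satisfies $\mathcal Gf\le6d\alpha^2f$. Therefore
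\[
\mathbb P(x\in\mathcal A_T)\le e^{-|x|}\,e^{6d\alpha^2T}f(\Delta_r)\le e^{-R/2}f(\Delta_r)\qquad\text{for }|x|=R+1.
\]
So the right side of \eqref{fk} is at most $CR^d\big(K\alpha^{2-p}+e^{-R/2}(T+K)\big)$, which proves the assertion.
\end{proof}

\subsection{A priori bounds}

We begin with case (A). After symmetrizing and mollifying we may assume that $U$ is odd and of class $C^2$, with $0\le U'\le\ell$ and $U''$ bounded. Put $a_x(\phi):=\sum_{y\sim x}U(\phi(y)-\phi(x))$, so that $b_x-a_x$ is bounded. For a solution of $(\Lambda,\xi)$ define $F$ by
\begin{equation}\label{F}
\phi_t(x)=\xi(x)+\int_0^ta_x(\phi_s)\,ds+F_t(x),\qquad x\in\Lambda,
\end{equation}
and $F(x):=0$ for $x\notin\Lambda$. While $\phi(x)$ is at the wall it does not feel the drift $a_x$, which can be very large. The next lemma shows that the total drift lost in this way nevertheless has uniformly bounded moments.

\begin{lemma}\label{loss}
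In case (A), $\mathbb E\,F^*_T(x)^p\le C(p,T)$ for all $p\ge1$, with a constant that does not depend on $x$, $\Lambda$, $\xi$ or the solution. In particular, $F^*_T(x)=O(\langle x\rangle)$ a.s.
\end{lemma}

\begin{proof}
For $x\in\Lambda$ we have
\[
F_t(x)=N_t(x)+\int_0^t\Big(\sigma_x(b_x-a_x)+\frac{1-\sigma_x}\beta\Big)ds-\int_0^t(1-\sigma_x)\,a_x\,ds.
\]
By \eqref{bdg} only the last term needs attention. Let
\[
\lambda:=1+\frac12\sum_{y\sim x}U(\phi(y))\ge1,\qquad\Gamma_t:=\frac1\beta\int_0^t(1-\sigma_x)\,\lambda\,ds.
\]
At the wall $0\le a_x\le2\lambda$, so that term is at most $2\beta\Gamma_T$ in modulus.

Since $U$ is non-decreasing, odd and Lipschitz, and all heights are non-negative,
\[
b_x\ge2\lambda-C(1+\phi(x)),\qquad b_y\ge-2d\,U(\phi(y))-C.
\]
By the second inequality and It\^o's formula, $\lambda$ is a semimartingale with drift at least $-C\lambda$. Moreover $d\langle\lambda\rangle\le C\,dt$ and $\langle\lambda,\phi(x)\rangle=0$.

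Consider $Y:=\exp(-\lambda\phi(x))\in(0,1]$. On $\{\phi(x)=0\}$ its drift is $-\lambda/\beta$. On $\{\phi(x)>0\}$ its drift is at most
\[
Y\big(-\lambda b_x+\lambda^2+C\lambda\phi(x)+C\phi(x)^2\big)\le Y\big(-\lambda^2+C\lambda+C\lambda\phi(x)+C\phi(x)^2\big)\le C.
\]
Thus $Y_t+\Gamma_t-Ct$ is a local supermartingale which is bounded below on $[0,T]$, and so it is a supermartingale. Hence $\mathbb E[\Gamma_T-\Gamma_t\,|\,\F_t]\le1+CT$. Writing $\Gamma_T^p$ as an iterated integral and conditioning successively gives $\mathbb E\,\Gamma_T^p\le p!\,(1+CT)^p$ for $p\in\mathbb N$. The last assertion follows from the Borel--Cantelli lemma with $p>d$.
\end{proof}

Let $\K f(x):=\ell\sum_{y\sim x}(f(x)+f(y))$, so that $|a(u)-a(v)|\le\K|u-v|$. By Stirling's formula, $f\ge0$ lies in $\cS$ if and only if for each $\epsilon>0$ there is $C_\epsilon$ with $\max_{\Delta_j}f\le C_\epsilon\epsilon^jj!$ for all $j$. For such $f$,
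\begin{equation}\label{series}
\frac{t^k}{k!}\,\K^kf(x)\le C_\epsilon\,(8d\ell t\epsilon)^k\,(2\epsilon)^{|x|}\,|x|!\,.
\end{equation}
So the series $e^{t\K}f$ converges and belongs to $\cS$.

For $\xi\in\cS$, Picard iteration therefore yields a solution $u=u^{\Lambda,\xi}$ of
\[
\dot u_t(x)=\one_\Lambda(x)\,a_x(u_t),\qquad u_0=\xi,
\]
with $|u_t|\le e^{t\K}\xi$. The $j$-th iterate at $x$ depends only on the data within distance $j$ of $x$, and \eqref{series} bounds the remainder. In the setting of Theorem \ref{infinite}(ii) it follows that
\begin{equation}\label{uconv}
u^{\Lambda_k,\xi_k}_t(x)\longrightarrow u^{\Z^d,\xi}_t(x)\qquad\text{for each $x$, uniformly in }t\le T.
\end{equation}

\begin{lemma}\label{apriori}
Let $\xi\in\cS$ and $0\le\xi'\le\xi$. Every tempered solution of a system $(\Lambda,\xi')$ satisfies the following bounds for all $p\ge1$, with $C$ independent of $x$, $\Lambda$, $\xi'$ and the solution.
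\begin{enumerate}[(i)]
\item In case (A), $\big\|(\phi-u^{\Lambda,\xi'})^*_T(x)\big\|_{L^p}\le C$.
\item In case (B), if $\xi=O(\langle x\rangle^\delta)$ with $0<\delta<1/(2q)$, then $\|\phi^*_T(x)\|_{L^p}\le C\langle x\rangle^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{F}, $g_t:=|\phi_t-u^{\Lambda,\xi'}_t|$ satisfies $g_t\le F^*_T+\int_0^t\K g_s\,ds$ for $t\le T$. Iterate this inequality. Since $g^*_T\in\cS$ a.s., the remainder tends to $0$ by \eqref{series}, and so $g^*_T\le e^{T\K}F^*_T$. The kernel $e^{T\K}$ is non-negative with row sums $e^{4d\ell T}$. Minkowski's inequality and Lemma \ref{loss} give the claim.

(ii) By \eqref{bdg}, $\Theta:=\sup_x\langle x\rangle^{-\delta/q}(1+N^*_T(x))$ has moments of all orders, with universal bounds. Since $V'$ is odd, $V'(r)\le C(1+r^+)^q$ for all $r\in\R$. Hence $v:=\phi-N$ is absolutely continuous in time, and for $t\le T$
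\begin{equation}\label{vdot}
\dot v_t(x)\le C\sum_{y\sim x}\Big(\Theta\langle x\rangle^{\delta/q}+\big(v_t(y)-v_t(x)\big)^+\Big)^q.
\end{equation}
Choose $A\ge1$ with $\xi<A\langle x\rangle^\delta$. For $\epsilon\in(0,1)$ put
\[
\bar v_t(x):=(A+A't)(\rho+|x|)^\delta+\epsilon|x|,\qquad A':=C'\Theta^q,\quad\rho:=(A+A'T)^{1/(1-\delta)}.
\]
The values of $\bar v_t$ at neighbouring sites differ by at most $2$, and $v_0<\bar v_0$. As $v^*_T(x)=o(|x|)$, the function $v$ can reach $\bar v$ at finitely many sites only.

Suppose that it first does so at a time $\tau\le T$ and a site $x$. Then $v_\tau(y)-v_\tau(x)\le2$ for $y\sim x$. For a large constant $C'$, the right side of \eqref{vdot} is then smaller than $A'\langle x\rangle^\delta\le\partial_t\bar v_t(x)$ for $t$ near $\tau$. This contradicts the choice of $\tau$. Letting $\epsilon\downarrow0$, we bound $\phi^*_T(x)$ by $\langle x\rangle^\delta$ times a polynomial in $\Theta$.
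\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{infinite}]
(i), (ii) Fix $T$ and put $P^k:=P^{\Lambda_k,\xi_k}$. These solutions are tempered, because only finitely many sites move. We choose the data in Proposition \ref{entropy} as follows.

In case (A) take $c_x(t):=a_x(u^{\Z^d,\xi}_t)$ and $p>2d+2$. By Lemma \ref{apriori}(i), every tempered solution of $(\Z^d,\xi)$ satisfies \eqref{mom} with $K$ independent of $R$. By \eqref{uconv} the same is true of $P^k$ for $k\ge k_0(R)$.

In case (B) take $c_x:=0$ and $p$ so large that $p(\frac12-\delta q)>d+1$. By Lemma \ref{apriori}(ii), the same measures satisfy \eqref{mom} with $K=CR^{p\delta q}$.

In both cases $(1+K)R^{d+1-p/2}\to0$. Fix $r$. By Proposition \ref{entropy} and Pinsker's inequality there are numbers $\eta_R\to0$ such that
\[
\|P-Q^R\|\le\eta_R,\qquad\limsup_{k\to\infty}\|P^k-Q^R\|\le\eta_R
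\]
in total variation on $\F^{\Delta_r}_T$, for every tempered solution $P$ of $(\Z^d,\xi)$. The measures $Q^R$ do not depend on $P$, and $r$ and $T$ are arbitrary. So there is at most one tempered solution.

The second inequality shows that $(P^k)$ is a Cauchy sequence on each $\F^{\Delta_r}_T$. The limits are consistent and define a measure $P^\xi$. Each martingale identity in Definition \ref{defsol} can be tested with functions of finitely many sites, so $P^\xi$ is a solution by \eqref{bdg}.

The moment bounds of Lemma \ref{apriori} pass to the limit. By the Borel--Cantelli lemma, $P^\xi$-a.s.\ we have $\phi^*_T\le e^{T\K}\xi+O(\langle x\rangle)$ in case (A), and $\phi^*_T=O(\langle x\rangle^{\delta'})$ for each $\delta'>\delta$ in case (B). Thus $P^\xi$ is tempered.

(iii) Take any solution on $\Z^d$, and let $T\in\mathbb N$. There is $c>0$ with $U(r)\ge cr-C$ for $r\ge0$. With $\kappa:=2d\ell$ this gives
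\[
a_x(\phi)\ge c\,\phi(y)-\kappa\,\phi(x)-C\qquad\text{for each }y\sim x.
\]
Put $\psi_t:=e^{\kappa t}\phi_t$. Use \eqref{F}, integrate $\int e^{\kappa t}dF_t$ by parts and apply Lemma \ref{loss}. This yields an a.s.\ finite random constant $\Theta$ such that
\[
\psi_t(x)\ge\psi_s(x)+c\int_s^t\psi_{s'}(y)\,ds'-\Theta\langle x\rangle\qquad\text{for all }s\le t\le T,\ y\sim x.
\]
Let $|z|=k$, and iterate this inequality along a shortest path from $0$ to $z$. Since $\psi\ge0$, we obtain
\[
\psi_T(0)\ge\frac{(c(T-s))^k}{k!}\,\psi_s(z)-\Theta\sum_{j=0}^\infty\frac{(cT)^j}{j!}\,(1+j).
\]
Hence $\phi_s(z)\le\Theta'\,|z|!\,(c(T-s))^{-|z|}$ for all $z$ and $s<T$, with a finite random constant $\Theta'$. As $T$ is arbitrarily large, $\phi^*_{T_0}\in\cS$ a.s.\ for every $T_0$. In particular, $\xi\in\cS$.
\end{proof}

\subsection{Gibbs measures and occupation time}

A probability measure $\mu$ on $[0,\infty)^{\Z^d}$ is a \emph{Gibbs measure} if, for every finite $\Lambda$, its conditional law given the configuration $\xi$ outside $\Lambda$ is $\mu_{\Lambda,\xi}$. We do not discuss when such measures exist. For non-sticky systems the link between ergodicity and extremality is known from \cite{AKR97}.

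\begin{theorem}\label{gibbs}
Suppose that Condition \ref{cinf} holds, and let $\mu$ be a Gibbs measure with $\mu(\cS)=1$. Then $(P^\xi)_{\xi\in\cS}$ is a $\mu$-reversible Markov process, and its invariant $\sigma$-algebra equals the tail $\sigma$-algebra $\mathcal T$ up to null sets. Consequently, for $f\in L^1(\mu)$ and $\mu$-a.e.\ $\xi$,
\[
\lim_{t\to\infty}\frac1t\int_0^tf(\phi_s)\,ds=\mathbb E_\mu[f\,|\,\mathcal T](\xi)\qquad P^\xi\text{-a.s.}
\]
In particular, every site spends a positive fraction of the time at the wall.
\end{theorem}

\begin{proof}
The Markov property follows from uniqueness. Let $T_t$ be the semigroup of the process, and let $T^\Lambda_tf(\xi)$ be the expectation of $f(\phi_t)$ under $P^{\Lambda,\xi}$. By Theorem \ref{finite}, $T^\Lambda$ is a symmetric Markov semigroup on $L^2(\mu)$, and its invariant functions are those that depend only on the sites outside $\Lambda$. By Theorem \ref{infinite}(ii) with $\xi_k=\xi$, we have $T^{\Lambda_k}_tf\to T_tf$ pointwise on $\cS$ for bounded local $f$. Hence $T_t^{\Lambda_k}\to T_t$ strongly on $L^2(\mu)$. So $T_t$ is symmetric, and tail functions are invariant.

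For the converse put $R^\Lambda:=\int_0^\infty e^{-t}T^\Lambda_t\,dt$. Let $\Lambda\subset\Lambda'$ be finite, and condition on the configuration outside $\Lambda'$. On smooth functions of compact support, the Dirichlet form of $T^\Lambda$ arises from that of $T^{\Lambda'}$ by omitting non-negative terms. These functions are a core for the latter form, so the inequality between the forms extends to its domain. Hence $R^{\Lambda'}\le R^\Lambda$. If $f\in L^2(\mu)$ is $T_t$-invariant, then
\[
\|f\|^2=\lim_k\,(f,R^{\Lambda_k}f)\le(f,R^\Lambda f)\le\|f\|^2.
\]
So $f$ is $T^\Lambda$-invariant for every finite $\Lambda$, and therefore $\mathcal T$-measurable up to null sets.

Birkhoff's theorem gives the limit. Finally, $\mu(\phi(x)=0\,|\,\mathcal T)>0$ a.s., since it is a conditional expectation of the strictly positive function $\xi\mapsto\mu_{\{x\},\xi}(\phi(x)=0)$.
\end{proof}

\begin{thebibliography}{FGV16}\small
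\bibitem[AKR97]{AKR97} S.~Albeverio, Yu.~G.~Kondratiev, M.~R\"ockner. Ergodicity of $L^2$-semigroups and extremality of Gibbs states. \emph{J. Funct. Anal.} 144 (1997), 394--423.
\bibitem[DR17]{DR17} D.~Dereudre, S.~R\oe lly. Path-dependent infinite-dimensional SDE with non-regular drift: an existence result. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 53 (2017), 641--657.
\bibitem[EP14]{EP14} H.-J.~Engelbert, G.~Peskir. Stochastic differential equations for sticky Brownian motion. \emph{Stochastics} 86 (2014), 993--1021.
\bibitem[FGV16]{FGV16} T.~Fattler, M.~Grothaus, R.~Vo\ss hall. Construction and analysis of a sticky reflected distorted Brownian motion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 735--762.
\bibitem[Fit97]{Fit97} P.~J.~Fitzsimmons. Absolute continuity of symmetric diffusions. \emph{Ann. Probab.} 25 (1997), 230--258.
\bibitem[FOT11]{FOT11} M.~Fukushima, Y.~Oshima, M.~Takeda. \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed. De Gruyter, 2011.
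\bibitem[Fun05]{Fu05} T.~Funaki. Stochastic interface models. In \emph{Lecture Notes in Math.} 1869, Springer, 2005.
\bibitem[FS97]{FS97} T.~Funaki, H.~Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185 (1997), 1--36.
\bibitem[Gra88]{Gra88} C.~Graham. The martingale problem with sticky reflection conditions, and a system of particles interacting at the boundary. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 24 (1988), 45--72.
\bibitem[GV18]{GV18} M.~Grothaus, R.~Vo\ss hall. Strong Feller property of sticky reflected distorted Brownian motion. \emph{J. Theoret. Probab.} 31 (2018), 827--852.
\bibitem[Kni81]{Kni81} F.~B.~Knight. \emph{Essentials of Brownian motion and diffusion}. Amer. Math. Soc., 1981.
\bibitem[Lac23]{Lac23} D.~Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.} 4 (2023), 377--432.
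\bibitem[LYZ24]{LYZ24} D.~Lacker, L.~C.~Yeung, F.~Zhou. Quantitative propagation of chaos for non-exchangeable diffusions via first-passage percolation. arXiv:2409.08882.
\bibitem[LS01]{LS01} R.~S.~Liptser, A.~N.~Shiryaev. \emph{Statistics of random processes I}, 2nd ed. Springer, 2001.
\bibitem[MZ85]{MZ85} P.-A.~Meyer, W.~A.~Zheng. Construction de processus de Nelson r\'eversibles. In \emph{Lecture Notes in Math.} 1123, Springer, 1985.
\bibitem[RY99]{RY99} D.~Revuz, M.~Yor. \emph{Continuous martingales and Brownian motion}, 3rd ed. Springer, 1999.
\bibitem[Wid44]{Wid44} D.~V.~Widder. Positive temperatures on an infinite rod. \emph{Trans. Amer. Math. Soc.} 55 (1944), 85--95.
\end{thebibliography}

\end{document}
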